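\documentclass[prl,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}
\title{Long-range singlon gluing of dimers in one-dimensional polar lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a one-dimensional polar lattice gas, an unpaired particle trapped between two dynamically-bound dimers helps to hold them together. Numerical work has placed the range of this gluing at $(V/J)^{2/3}$ sites, with $V$ the nearest-neighbor interaction and $J$ the hopping rate. We prove, for the five-particle problem with the complete $1/r^3$ interaction, that at large $V/J$ the range exceeds every power of $V/J$. With probability arbitrarily close to one, an initial inter-dimer distance $L_0$ changes by at most a constant times $(J/V)L_0$, up to times longer than any power of $V/J$. This order is optimal. The distance is hence pinned exactly up to $L_0\sim V/J$, and to within $\sqrt{L_0}$ sites up to $L_0\sim (V/J)^2$. In addition, the cluster drifts more slowly than a free dimer by at least a factor of order $V/J$.
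\end{abstract}

\maketitle

A particle in a deep optical lattice can store only a bounded amount of kinetic energy. An isolated lattice gas is therefore often unable to release its interaction energy, the repulsively-bound pair being the best-known case~\cite{Winkler}. Dipolar interactions, now accessible with itinerant atoms and molecules~\cite{Baier,Su,Carroll}, bind in this way particles on different sites into dimers and larger clusters~\cite{Nguenang,Barbiero}. These are much heavier than unpaired particles (singlons). A polar gas thus generates by itself a mixture of slow and fast particles, a proposed route to localization without disorder~\cite{Grover,Schiulaz}.

Li \emph{et al.}~\cite{Li2020} traced the quasi-localization of dilute polar gases to the clustering of dimers, which is strongly reinforced by an intermediate singlon. They followed a reduced dimer-singlon-dimer~(DSD) model numerically for $100$ dimer hopping times, and obtained a critical distance $L_{cr}\propto (V/J)^{2/3}$, the same power as without the singlon. This distance sets their estimate of the density needed for quasi-localization. Later numerical studies of denser gases revealed Hilbert-space shattering~\cite{Li2021}, its control by the transverse confinement~\cite{Korbmacher}, and a non-monotonic role of the dipolar tail~\cite{Gupta}. Localization to all orders has been proved for certain clean models with short-range couplings~\cite{DeRoeck}. To our knowledge, the range and lifetime of singlon gluing have not been established.

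In this Letter, we show that both grow faster than any power of $V/J$. We also determine the order of magnitude of the fluctuations of the inter-dimer distance, and bound the drift of the cluster. The results are theorems about the microscopic Hamiltonian, with no truncation of the dipolar tail. Complete proofs are given in the Supplementary Material~(SM).

\paragraph{Model.-} As in Ref.~\cite{Li2020}, hard-core bosons on an infinite chain evolve under ($\hbar=1$)
\begin{equation}
H=-J\sum_j\left(\hat a_j^\dag \hat a_{j+1}+\mathrm{H.c.}\right)+V\sum_{i<j}\frac{\hat n_i\hat n_j}{|i-j|^3}.
\label{eq:H}
\end{equation}
We take $V,J>0$. For initial Fock states, the site-occupation statistics are the same for spinless fermions and for $V\to -V$.

Consider five particles at $x_1<\dots<x_5$. We write $X_1=x_2$ and $X_2=x_4$ for the inner particles of the two outer pairs, $x=x_3$ for the singlon, and
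\begin{equation}
d_1=x_2-x_1,\quad d_2=x_5-x_4,\quad a=x-X_1,\quad b=X_2-x,\quad L=a+b.
\end{equation}
The distance $L$ exceeds that of Ref.~\cite{Li2020} by one site. A DSD state is a Fock state with $d_1=d_2=1$, and its coordinates are denoted by $a_0$, $b_0$, $L_0$ and $X_i(0)$. An isolated dimer hops with rate $J_D=8J^2/7V$. It reflects the singlon at a distance of order $r=(V/J)^{1/3}$.

\paragraph{Singlon pressure.-} A heuristic argument indicates what to expect. A singlon in the $n$-th level of a box of length $L\gg r$ has wave number $k\simeq\pi n/L$ and energy $-2J\cos k$. It pushes on each dimer with a force $2Jk\sin k/L$. A lattice particle responds to a force by Bloch oscillations, whose extent is the bandwidth divided by the force. For the dimers this gives an excursion of order $J_DL/J\sim (J/V)L$, which is a small fraction of $L$ at any distance. The direct dipolar force, of order $V/L^4$, plays no role. A related interaction-induced Wannier-Stark ladder was found by Poddubny for one heavy and one light particle on a bounded chain~\cite{Poddubny}. The geometry is also that of the classical adiabatic piston~\cite{Neishtadt,Wright}.

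This argument is not controlled. Each collision changes the dimer quasi-momentum by $2k$, a finite part of the Brillouin zone, so the force cannot be treated as constant. For $L\gtrsim V/J$ the dimer hopping also exceeds the spacing of the singlon levels. Finally, the kicks are resonant whenever $k/\pi$ is rational. All three effects must be handled in order to reach long times.

\paragraph{Gluing at large distances.-} Our main result is the following. Probabilities refer to a measurement of the site occupations at a given time $t$.

\medskip\noindent\textbf{Theorem.} \emph{For any $s>0$ and $\delta>0$ there are constants $A$ and $v_0$, depending only on $s$ and $\delta$, such that the following holds for $V/J\ge v_0$. Start from any DSD state with $a_0,b_0\ge (V/J)^{1/2}$. At any time with $J|t|\le (V/J)^s$, with probability at least $1-\delta$, both dimers are intact and}
\begin{align}
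|L-L_0|&\le A\,\frac{J}{V}\,L_0, \label{eq:glue}\\
|X_i-X_i(0)|&\le A\left(\frac{J}{V}\,L_0+\frac{J^3}{V^2}\,|t|\right),\qquad i=1,2. \label{eq:drift}
\end{align}
\emph{Conversely, let $a_0,b_0\ge L_0/3$ and $V/J\le L_0\le (V/J)^s$. There is a universal constant $c_*>0$ such that at $Jt=L_0/50$, with probability at least $c_*$,}
\begin{equation}
|L-L_0|\ge c_*\,\frac{J}{V}\,L_0. \label{eq:lower}
\end{equation}

The proof builds an operator that approximates a function of $L$, and whose commutator with the effective DSD Hamiltonian is smaller than any prescribed power of $J/V$ at non-resonant energies. The dipolar tail helps here, because it makes the dimers soft walls of width $r\gg 1$. The problem is then semiclassical in $1/r$, with estimates that are uniform in $L_0$. Only finitely many singlon energies are resonant at each order, and a Fock state has little weight near them. Terms that leave $L$ unchanged could still obstruct the construction, but they average to zero by the combined symmetry of reflection and time reversal.

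\paragraph{Critical distance.-} The theorem shows that $L_{cr}$ depends on the precision demanded of the cluster. If $L$ must keep exactly its initial value, Eq.~\eqref{eq:glue} guarantees this for $L_0<V/(AJ)$, whereas Eq.~\eqref{eq:lower} shows that it fails with a finite probability for $L_0\ge V/J$. Hence $L_{cr}\sim V/J$. With the tolerance of $\sqrt{L_0}$ sites used in Ref.~\cite{Li2020}, the same two bounds give $L_{cr}\sim (V/J)^2$. If the tolerance is any fixed fraction of $L_0$, no power of $V/J$ limits the gluing. In all three cases the range is parametrically larger than $(V/J)^{2/3}$, and the gluing outlasts any power of the dimer hopping time, measured in units of $1/J$.

These statements concern probabilities at large $V/J$. Ref.~\cite{Li2020} monitored a variance at moderate $V/J$, and a variance may be dominated by the small weight of slow or resonant singlons that we discard. There is thus no conflict with the numerical data, but their exponent $2/3$ does not describe the typical outcome at strong coupling.

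\paragraph{Motion of the cluster.-} Gluing alone would allow both dimers to travel together at the speed of a free dimer, of order $J^2/V$. Equation~\eqref{eq:drift} excludes this, since it limits the drift speed to order $J^3/V^2$. For $(V/J)^{1/2}\lesssim L_0\ll V/J$, both dimers are with high probability still on their initial sites for all $t\ll V^2/J^3$, although an isolated dimer would have left after a time $1/J_D$.

\paragraph{Conclusions.-} One singlon holds two polar dimers at a relative precision of order $J/V$, over distances and times beyond all powers of $V/J$. The linear growth of the fluctuations with $L_0$ offers a signature for site-resolved experiments. We have not optimized the constants, so the theorem does not certify a particular value such as $V/J=50$. It is also a result on the elementary cluster, and not on a gas at finite density. Inserting the exact-pinning range into the estimate $\rho_{cr}^2\simeq 1/L_{cr}$ of Ref.~\cite{Li2020} would lower the critical filling from $(J/V)^{1/3}$ to $(J/V)^{1/2}$. That step remains heuristic, because a gas has many singlons between consecutive dimers.

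\begin{thebibliography}{99}
\bibitem{Winkler} K. Winkler \emph{et al.}, Nature \textbf{441}, 853 (2006).
\bibitem{Baier} S. Baier \emph{et al.}, Science \textbf{352}, 201 (2016).
\bibitem{Su} L. Su \emph{et al.}, Nature \textbf{622}, 724 (2023).
\bibitem{Carroll} A. N. Carroll \emph{et al.}, Science \textbf{388}, 381 (2025).
\bibitem{Nguenang} J.-P. Nguenang and S. Flach, Phys. Rev. A \textbf{80}, 015601 (2009).
\bibitem{Barbiero} L. Barbiero, C. Menotti, A. Recati, and L. Santos, Phys. Rev. B \textbf{92}, 180406(R) (2015).
\bibitem{Grover} T. Grover and M. P. A. Fisher, J. Stat. Mech. P10010 (2014).
\bibitem{Schiulaz} M. Schiulaz, A. Silva, and M. M\"uller, Phys. Rev. B \textbf{91}, 184202 (2015).
\bibitem{Li2020} W. Li, A. Dhar, X. Deng, K. Kasamatsu, L. Barbiero, and L. Santos, Phys. Rev. Lett. \textbf{124}, 010404 (2020); arXiv:1901.09762.
\bibitem{Li2021} W.-H. Li, X. Deng, and L. Santos, Phys. Rev. Lett. \textbf{127}, 260601 (2021).
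\bibitem{Korbmacher} H. Korbmacher \emph{et al.}, Phys. Rev. A \textbf{107}, 013301 (2023).
\bibitem{Gupta} S. Gupta, A. S. Aramthottil, and L. Santos, arXiv:2610.18747.
\bibitem{DeRoeck} W. De Roeck and F. Huveneers, Commun. Math. Phys. \textbf{332}, 1017 (2014).
\bibitem{Poddubny} A. N. Poddubny, arXiv:2211.06043.
\bibitem{Neishtadt} I. V. Gorelyshev and A. I. Neishtadt, arXiv:math/0503705.
\bibitem{Wright} P. Wright, arXiv:0704.0698.
\bibitem{Bravyi} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
\bibitem{Hormander} L. H\"ormander, Commun. Pure Appl. Math. \textbf{32}, 359 (1979).
\bibitem{Diana} E. Diana, L. Galgani, A. Giorgilli, and A. Scotti, Boll. Unione Mat. Ital. \textbf{11}, 84 (1975).
\end{thebibliography}

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

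Here we prove the theorem of the main text. The general tools are standard: the Schrieffer-Wolff expansion~\cite{Bravyi}, the Weyl calculus with position-dependent scales~\cite{Hormander}, and the order-by-order construction of integrals of motion in reversible systems~\cite{Diana}.

We set $J=1$, $\epsilon=1/V$ and $r=V^{1/3}$, and fix an integer $N\ge s+1$. Positive constants $C,c$ may depend on $s$, $\delta$ and the order of a derivative or expansion, but never on $V$, $t$ or the initial state. We take $V$ as large as needed. For operators, $O(\cdot)$ refers to the operator norm.

\section{Effective dimer-singlon-dimer Hamiltonian}

The interaction energy consists of $H_d=V(d_1^{-3}+d_2^{-3})$ and of the eight terms associated with the distances
\[
a,\quad a+d_1,\quad b,\quad b+d_2,\quad L,\quad L+d_1,\quad L+d_2,\quad L+d_1+d_2 .
\]
We first cap these eight terms in a region that the particles will be shown to avoid. Choose a smooth convex function $\kappa$ with $\kappa(\xi)=1/8$ for $\xi\le0$ and $\kappa(\xi)=\xi$ for $\xi\ge1/4$. Put $\tilde a=r\kappa(a/r)\ge a$, and likewise for $\tilde b$. Let $W$ be the sum of the eight terms with $a,b,L$ replaced by $\tilde a,\tilde b,\tilde a+\tilde b$. It is bounded uniformly in $V$, and it is exact for $a,b\ge r/4$.

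We let $\mathbf x=(X_1,x,X_2)$ range over all of $\mathbb Z^3$ and define $\tilde H=H_d+B$. Here $B$ is $W$ plus the hopping of the five particles, restricted only by $d_1,d_2\ge1$. Thus $\|B\|\le C$. Let $P$ project on $d_1=d_2=1$, where $H_d=2V$. The rest of the spectrum of $H_d$ lies at or below $9V/8$, so $R=(1-P)(2V-H_d)^{-1}=O(\epsilon)$.

The Schrieffer-Wolff recursion to order $N$~\cite{Bravyi} yields an anti-Hermitian $S=\sum_{n=1}^NS_n$ and a Hermitian $\hat h=\sum_{n=1}^N\hat h_n$, acting on the range of $P$, with
\[
e^{S}\tilde He^{-S}P=P(2V+\hat h)+O(\epsilon^N).
\]
Each $S_n$ is a finite real combination of products of projectors $P$, $n$ factors $B$ and $n$ factors $R$. The same holds for $\hat h_n$ with $n-1$ factors $R$. In particular $\hat h_1=PBP$ and $\hat h_2=PBRBP$. The operator $\mathcal V=\sum_{n\le N}(-S)^nP/n!$ moves particles by a bounded number of sites and satisfies
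\begin{equation}
\mathcal V=P+O(\epsilon),\qquad \tilde H\mathcal V=\mathcal V(2V+\hat h)+O(\epsilon^N).
\label{eq:SW}
\end{equation}

Let $\Theta$ project on the physical configurations $a,b\ge1$, and $\Theta_w$ on the wall region $\min(a,b)\le r/3$. The operator $H\Theta-\Theta\tilde H$ is $O(V)$ and annihilates every configuration with $a,b>r/4$. Hence $(H\Theta-\Theta\tilde H)\mathcal V$ vanishes outside the range of $\Theta_w$. Apply Duhamel's formula to $\Theta\mathcal V\phi_t$, where $\phi_t=e^{-i\hat ht}\phi$, $P\phi=\phi$ and $\|\phi\|\le1$. With Eq.~\eqref{eq:SW} this gives
\begin{equation}
\|e^{-iHt}\Theta\phi-e^{-2iVt}\phi_t\|\le C\epsilon+C(1+|t|)\Big(\epsilon^N+V\sup_{|t'|\le|t|}\|\Theta_w\phi_{t'}\|\Big).
\label{eq:compare}
\end{equation}
It therefore suffices to study $\hat h$, provided the wall region stays empty.

\section{Phase-space representation}

\paragraph{Symbols.-} Let $\mathbf p=(p_1,k,p_2)$ be the quasi-momenta conjugate to $\mathbf x$. We denote by $\mathcal S$ the class of smooth functions $f(a,b,\mathbf p)$, periodic in $\mathbf p$, whose derivatives of order $n$ in $(a,b)$ and of any order in $\mathbf p$ are bounded by $Cr^{-n}$. Writing $f=\sum_{\mathbf m}f_{\mathbf m}e^{-i\mathbf p\cdot\mathbf m}$, we define
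\[
\langle\mathbf x+\mathbf m|\Op(f)|\mathbf x\rangle=f_{\mathbf m}(\mathbf x+\mathbf m/2).
\]
The $f_{\mathbf m}$ and their derivatives decay faster than any power of $|\mathbf m|$. In particular $\|\Op(f)\|\le\sum_{\mathbf m}\sup|f_{\mathbf m}|\le C$.

The product $\Op(f)\Op(g)$ has the coefficients $\sum_{\mathbf m'+\mathbf m''=\mathbf m}f_{\mathbf m'}(\mathbf x+\mathbf m''/2)\,g_{\mathbf m''}(\mathbf x-\mathbf m'/2)$. Taylor's formula and the same norm bound give, for any $M$,
\begin{equation}
\Op(f)\Op(g)=\sum_{n<M}\frac1{n!}\Op\Big(\big[\tfrac i2(\partial^f_{\mathbf x}\!\cdot\partial^g_{\mathbf p}-\partial^f_{\mathbf p}\!\cdot\partial^g_{\mathbf x})\big]^nfg\Big)+O(r^{-M}),
\label{eq:Moyal}
\end{equation}
where the superscript indicates the factor that is differentiated. Thus $i[\Op(f),\Op(g)]=\Op([f,g]_M)+O(r^{-M})$. The truncated bracket $[f,g]_M$ contains only odd orders $n$, and its first term is $\{f,g\}=\partial_{\mathbf p}f\cdot\partial_{\mathbf x}g-\partial_{\mathbf x}f\cdot\partial_{\mathbf p}g$.

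A matrix element of $\hat h_n$ is $\epsilon^{n-1}$ times a fixed polynomial in the values of $W$ at nearby configurations. This expression makes sense for real $\mathbf x$, so $\hat h=\Op(h)$ with $h\in\mathcal S$. We split $h=h_0+v+h'$, where
\begin{gather}
h_0=-2\cos k+u,\qquad u=2V(\tilde a^{-3}+\tilde b^{-3}),\qquad v=W|_{d_1=d_2=1}-u,\nonumber\\
h'-2J_D(2+\cos p_1+\cos p_2)\in\epsilon^2\mathcal S .
\label{eq:h}
\end{gather}
Only $h'$ depends on $p_1,p_2$, and hence only $h'$ changes $L$.

The operator $\hat h$ is real, symmetric and reflection invariant. Transposition combined with reflection acts on symbols as
\[
\mathcal T:(a,b,p_1,k,p_2)\mapsto(b,a,p_2,k,p_1).
\]
Averaging over $\mathcal T$ does not change $\hat h$, so we may take $h$ even under $\mathcal T$. Since $\mathcal T$ reverses the Poisson bracket, $[f,g]_M$ is odd whenever $f$ and $g$ are even.

\paragraph{Energy selection.-} Put $Q=3N^2$. We call resonant the finitely many energies $-2\cos(\pi j/q)$ with integers $0\le j\le q$ and $1\le q\le Q$. They include the band edges. Choose a compact set $\Omega\subset(-2,2)$ free of resonances, and a smooth function $0\le\gamma\le1$ supported in $\Omega$, such that
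\[
\frac1\pi\int_0^\pi[1-\gamma(-2\cos k)]^2\,dk<\delta/16.
\]
Choose also a smooth $\chi$ equal to $1$ near $\Omega$, whose support lies in $(-2,2)$ and is free of resonances. Let $\Pi$ be the spectral projector of $\hat h$ on $\Omega$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $f\in\mathcal S$ and $|h-E|\ge c$ on the support of $f$ for all $E\in\Omega$, then $\Op(f)\Pi=O(r^{-M})$ for every $M$.}

\smallskip\noindent\emph{Proof.} Applying Eq.~\eqref{eq:Moyal} to $f/(h-E)$ and $h-E$ gives
\[
\Op(f)=\Op\big(f/(h-E)\big)(\hat h-E)+r^{-1}\Op(f')+O(r^{-2M}),
\]
with $f'\in\mathcal S$ supported within the support of $f$. Iterating, $\Op(f)=D_E(\hat h-E)+O(r^{-2M})$, with $\|D_E\|\le C$ uniformly in $E\in\Omega$. Split $\Omega$ into at most $Cr^{2M}$ pieces of diameter at most $r^{-2M}$. On the spectral subspace of each piece, $\Op(f)$ is $O(r^{-2M})$. The Cauchy-Schwarz inequality over the pieces gives the claim. $\square$

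\medskip
For $\min(a,b)\le r/2$ we have $W\ge8$, and so $|h-E|\ge3$. Lemma~1, applied to a smooth function of $a/r$ and $b/r$ that equals $1$ on the wall region and vanishes for $a,b\ge r/2$, yields $\Theta_w\Pi=O(\epsilon^{N+1})$.

Let $\psi_0$ be the initial DSD state, and put $\psi=\gamma(\hat h)\psi_0$ and $\psi_t=e^{-i\hat ht}\psi$ (we write $\psi$ rather than $\psi_t$ at $t=0$). Within any bounded distance of the initial configuration, $W=O(V^{-1/2})$. Each moment $\langle\psi_0|\hat h^n|\psi_0\rangle$ therefore tends to $\pi^{-1}\int_0^\pi(-2\cos k)^ndk$, uniformly in the initial state. As $\|\hat h\|\le C$, polynomial approximation of $(1-\gamma)^2$ gives $\|\psi_0-\psi\|\le\sqrt\delta/4$. Equation~\eqref{eq:compare} then implies
\begin{equation}
\|e^{-iHt}\psi_0-e^{-2iVt}\psi_t\|\le\sqrt\delta/4+C\epsilon\qquad(|t|\le\epsilon^{-s}).
\label{eq:reduce}
\end{equation}

\paragraph{Finer estimates.-} Bounds that are uniform in $L_0$ must reflect that symbols vary slowly away from the walls. On the region
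\[
\Gamma=\{a,b\ge r/2,\ L_0/2\le L\le2L_0\}
\]
the cap is inactive, and $V/L^3\le V^{-1/2}$. There we use the weights
\[
\sigma=\frac{ab}{L},\qquad \omega=\frac\sigma L+\frac r\sigma ,
\]
which obey $\sigma\ge r/4$ and $\omega\le C$. We introduce three classes of functions on $\Gamma$, all of them trigonometric polynomials of bounded degree in $p_1,p_2$:
\begin{itemize}
\item $\mathcal B$ contains the functions that are bounded together with all their iterated derivatives by $a\partial_a$, $b\partial_b$ and $\partial_{\mathbf p}$;
\item $\mathcal F=(\omega/\sigma)\mathcal B$;
\item $\mathcal A$ contains those $f\in\mathcal B$ for which $\partial_af,\partial_bf\in\mathcal F$.
\end{itemize}
The classes $\mathcal A$ and $\mathcal B$ are closed under products. The logarithmic derivatives of $L$, $\sigma$ and $\omega$ with respect to $\ln a$ and $\ln b$ lie in $\mathcal B$, and $\sigma/L,\ r/\sigma\in\omega\mathcal B$. A smooth symbol of class $\mathcal B$ that is supported in $\Gamma$ belongs to $\mathcal S$.

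Direct differentiation shows that, for bounded shifts $n$, $V(a+n)^{-3}\in\mathcal A$, $V(a+n)^{-4}\in r^{-1}\mathcal A$ and $V(L+n)^{-3}\in V^{-1/2}\mathcal A$. The same holds with $b$ in place of $a$. Consequently
\begin{equation}
h_0\in\mathcal A,\qquad v\in r^{-1}\mathcal A,\qquad h'\in\epsilon\mathcal A .
\label{eq:sizes}
\end{equation}
In the term of order $n\geq1$ of Eq.~\eqref{eq:Moyal}, one position derivative produces a factor $\omega/\sigma$, and each of the others at most $C/r$. Hence
\begin{equation}
f,g\in\mathcal A\quad\Longrightarrow\quad \{f,g\}\in\mathcal F,\qquad [f,g]_M-\{f,g\}\in r^{-2}\mathcal F.
\label{eq:bracket}
\end{equation}

\section{Round trip of the singlon}

We expand symbols in harmonics, $f=\sum_{j,q}e^{ijK+iqp_2}f_{jq}(a,b,k)$, where $K=p_1+k+p_2$. The harmonic $(j,q)$ changes $L$ by $|q|$ sites.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $f$ vanish unless $L_0/2\le L\le2L_0$, belong to $\mathcal F$ on $\Gamma$, and contain only harmonics with $|q|\le Q$. There are $g\in\mathcal A$ and $\bar f\in L_0^{-1}\mathcal B$, supported in $\Gamma$, with}
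\begin{equation}
\{h_0,g\}=\chi(h_0)f-\bar f .
\label{eq:hom}
\end{equation}
\emph{They are obtained linearly, harmonic by harmonic, and $\bar f$ depends only on the $q=0$ part of $f$. If $f$ is odd, then $\bar f=0$ and $g$ may be chosen even.}

\smallskip\noindent\emph{Proof.} We work at energies $E=h_0$ in the support of $\chi$, and write $E=-2\cos k_E$ with $0<k_E<\pi$. There $u\le4$, so that $a,b>r/2$. In the coordinates $y=\ln(a/b)$ and $\ell=\ln L$,
\[
u=2VL^{-3}\left[(1+e^{-y})^3+(1+e^{y})^3\right],\qquad a\partial_a=\partial_y+\frac aL\partial_\ell,\qquad b\partial_b=-\partial_y+\frac bL\partial_\ell .
\]
The class $\mathcal B$ may thus equally be defined with $\partial_y$ and $\partial_\ell$. Since $\sigma(\partial_a-\partial_b)=\partial_y$, and the flow of $h_0$ conserves $K$ and $L$, each harmonic of Eq.~\eqref{eq:hom} reads
\begin{equation}
(Y+iqw)g=\phi,\qquad Y=2\sin k\,\partial_y-u_y\partial_k,\qquad w=-\sigma u_b=\frac{6V\sigma}{b^4},
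\label{eq:transport}
\end{equation}
with $\phi=\sigma(\chi f_{jq}-\bar f_{jq})$. Subscripts on $u$ denote derivatives. Both $w$ and $u_y$ lie in $\omega\mathcal B$. We call $\tau$ the time of the flow of $Y$, so that the physical time obeys $dt=\sigma\,d\tau$.

\emph{(i) Orbits.} The function $u$ is even and convex in $y$, and it is $O(V^{-1/2})$ for $|y|\le1$. At fixed $E$ and $\ell$, the orbit of $Y$ is hence a single closed curve with $|k|\le k_E$, symmetric under $y\to-y$. On it $|\sin k|\ge c$, except on two arcs around the turning points $y=\pm y_*$, $k=0$. On these arcs $u\ge c$, so that $|y|\ge1$ and $|u_y|\ge c$. It follows that $|\nabla h_0|^2=4\sin^2k+u_y^2\ge c$, where $\nabla=(\partial_y,\partial_k)$.

Each of the two arcs is crossed in a bounded time $\tau$, and elsewhere $|dy/d\tau|\ge c$. Moreover $\sigma/L\le e^{-|y|}$, and $r/\sigma\le4(r/L)e^{|y|}\le Ce^{|y|-y_*}$ because $u(y_*)\le4$. Therefore
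\begin{equation}
\oint\omega\,d\tau\le C,\qquad cL\le\oint\sigma\,d\tau\le CL .
\label{eq:orbit}
\end{equation}
The lower bound comes from the stretch $|y|\le1$.

\emph{(ii) Transverse derivatives.} Define the vector fields $Z=\nabla h_0/|\nabla h_0|^2$ and $Z'=\partial_\ell-u_\ell Z$. Together with $Y$ they form a frame in $(y,k,\ell)$ whose coefficients, and those of its inverse, have bounded derivatives. They satisfy $Zh_0=Z'\ell=1$ and $Z\ell=Z'h_0=0$. The commutator $[Y,Z]$ annihilates $h_0$ and $\ell$, so $[Y,Z]=\beta Y$, where $\beta$ has bounded derivatives. The same holds for $Z'$, and we display only the formulas for $Z$.

Since $Z$ maps orbits to orbits, $Z\oint\eta\,d\tau=\oint(Z\eta+\beta\eta)\,d\tau$ for any smooth $\eta$. By Eq.~\eqref{eq:orbit}, orbit integrals of functions in $\omega\mathcal B$ thus lie in $\mathcal B$. We set $\bar f_{jq}=0$ for $q\ne0$, and
\[
\bar f_{j0}=\chi(h_0)\oint\sigma f_{j0}\,d\tau\Big/\oint\sigma\,d\tau .
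\]
Then $\bar f\in L_0^{-1}\mathcal B$ and $\phi\in\omega\mathcal B$. For $q=0$ we also have $\oint\phi\,d\tau=0$.

\emph{(iii) Recoil phase.} The momentum given to the right dimer in one round trip is $\Phi=\oint w\,d\tau=-\oint u_b\,dt$. The half orbit $y<0$ contributes $O(V/L^3)$, since there $b\ge L/2$. On the other half we use $-u_b=-dk/dt-u_a$. The term $u_a$ again contributes $O(V/L^3)$, while $k$ goes from $k_*$ to $-k_*$, with $-2\cos k_*=E-32V/L^3$. Hence $\Phi=2k_E+O(V^{-1/2})$. As $\chi$ avoids the resonances, $|e^{iq\Phi}-1|\ge c$ for $0<|q|\le Q$.

\emph{(iv) Solution.} For $q\neq0$, Eq.~\eqref{eq:transport} has the unique periodic solution
\[
g=\frac1{e^{iq\Phi}-1}\oint e^{iq\int_0^\tau w\,d\tau'}\phi\,d\tau ,
\]
where the integral starts at the point at which $g$ is evaluated. For $q=0$ we integrate $\phi$ starting from the section $y=0$, $k>0$, on which we set $g=0$. In both cases $g$ is smooth, it vanishes on the orbits on which $\phi$ does, and
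\begin{equation}
\sup|g|\le C\sup|\phi/\omega| .
\label{eq:apriori}
\end{equation}

Differentiating Eq.~\eqref{eq:transport} gives an equation of the same type,
\[
(Y+iqw)Zg=Z\phi-iq(Zw)g+\beta(\phi-iqwg).
\]
Assume that all derivatives of $g$ up to order $n$ are bounded, and let $D$ be a product of $n+1$ fields $Z,Z'$. Repeated use of the last identity expresses $(Y+iqw)Dg$ through derivatives of $\phi$ with bounded coefficients, and derivatives of $g$ of order at most $n$ with coefficients $O(\omega)$. For $q=0$, $Dg$ still vanishes on the section, because $Z$ and $Z'$ are tangent to it. Equation~\eqref{eq:apriori} therefore bounds $Dg$. In a product that contains $Y$, we commute $Y$ to the right and use $Yg=\phi-iqwg$. By induction, $g\in\mathcal B$.

Finally, $2\sin k\,\partial_yg=\phi-iqwg+u_y\partial_kg$ and $u_y\partial_yg$ both lie in $\omega\mathcal B$. Since $4\sin^2k+u_y^2\ge c$, so does $\partial_yg$. The identity $\sigma\partial_a=(b/L)\partial_y+(\sigma/L)\partial_\ell$ and its analogue for $b$ then show that $g\in\mathcal A$.

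\emph{(v) Symmetry.} The map $\mathcal T$ fixes $K$ and sends the harmonics $q$ to harmonics $-q$. If $f$ is odd, each $f_{j0}$ is therefore odd in $y$. Its orbit integral vanishes, so $\bar f=0$. In that case $g\circ\mathcal T$ also solves Eq.~\eqref{eq:hom}, and we take $(g+g\circ\mathcal T)/2$. $\square$

\section{Approximate constants of motion}

\paragraph{Iteration.-} Let $F_0\in\lambda\mathcal S$ vanish unless $L_0/2\le L\le2L_0$, belong to $\lambda\mathcal F$ on $\Gamma$, and contain only harmonics with $|q|\le N$. Take $M=3N$. For $0\le n<M$ we use Lemma~2 to define
\[
\{h_0,G_{n+1}\}=-\chi(h_0)F_n+\bar F_n,\qquad F_{n+1}=[h,G_{n+1}]_M-\{h_0,G_{n+1}\}.
\]
By Eqs.~\eqref{eq:sizes} and \eqref{eq:bracket}, $F_n\in\lambda r^{-n}\mathcal F$ and $G_{n+1}\in\lambda r^{-n}\mathcal A$. The harmonics of $h$ have $|q|\le N$, so those of $F_n$ have $|q|\le(n+1)N\le Q$, as the lemma requires. For $G=\sum_{n=1}^MG_n$, the sum telescopes to
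\[
F_0+[h,G]_M=F_M+\sum_{n<M}\big[(1-\chi(h_0))F_n+\bar F_n\big].
\]
For $L\ge L_0/2$ we have $|h-h_0|\le C/r$, also in the capped region. Since $\chi=1$ near $\Omega$, Lemma~1 applies to each term $(1-\chi(h_0))F_n$. With $r^{-M}=\epsilon^N$ we obtain
\begin{equation}
\Op(G)=O(\lambda),\qquad \Big(\Op(F_0)+i[\hat h,\Op(G)]-\sum_{n<M}\Op(\bar F_n)\Big)\Pi=O(\lambda\epsilon^N).
\label{eq:master}
\end{equation}

We will use two elementary facts. For any operator $I$ with $[\hat h,I]$ bounded,
\begin{equation}
\|I\psi_t\|\le\|I\psi\|+|t|\sup_{|t'|\le|t|}\|[\hat h,I]\psi_{t'}\|,\qquad \|[I,\gamma(\hat h)]\|\le C\|[I,\hat h]\|.
\label{eq:elementary}
\end{equation}
The first follows by differentiating $e^{i\hat ht}I\psi_t$, and the second from the Fourier representation of $\gamma$.

\paragraph{Inter-dimer distance.-} Choose a smooth nondecreasing $\varphi$ with $\varphi(\xi)=\xi-1$ for $|\xi-1|\le1/4$, and constant for $\xi\le1/2$ and for $\xi\ge2$. The symbol $I_0=\varphi(L/L_0)$ is even, belongs to $\mathcal S$, and is in $\mathcal A$ on $\Gamma$. As an operator it annihilates the initial Fock state and commutes with $\Op(h_0+v)$. Thus $i[\hat h,I_0]=\Op(F_0)+O(\epsilon^{N+1})$, where $F_0=[h',I_0]_M$ satisfies the above assumptions with $\lambda=\epsilon$.

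This $F_0$ is odd. By induction, all $G_n$ are even, all $F_n$ are odd, and every $\bar F_n$ vanishes. Equation~\eqref{eq:master} shows that $I=I_0+\Op(G)$ obeys
\[
I-I_0=O(\epsilon),\qquad [\hat h,I]\,\Pi=O(\epsilon^{N+1}).
\]
Initially $\|I_0\psi\|\le\|[I_0,\gamma(\hat h)]\|\le C\epsilon$. Equation~\eqref{eq:elementary} then gives
\begin{equation}
\|I_0\psi_t\|\le C\epsilon\qquad(|t|\le\epsilon^{-s}).
\label{eq:I0}
\end{equation}
Since $|I_0|\ge\min(|L/L_0-1|,1/4)$, the part of $\psi_t$ that violates Eq.~\eqref{eq:glue} has norm at most $C/A$, provided $A\epsilon\le1/4$.

\paragraph{Dimer positions.-} We next show that, for $|t|\le\epsilon^{-s}$,
\begin{equation}
\|(X_1-X_1(0))\psi_t\|\le C(\epsilon L_0+\epsilon^2|t|).
\label{eq:X}
\end{equation}
By Eq.~\eqref{eq:h}, $i[\hat h,X_1]=\Op(\partial_{p_1}h)=-2J_D\Op(\sin p_1)+O(\epsilon^2)$. Equation~\eqref{eq:elementary} bounds the left side of Eq.~\eqref{eq:X} by $C\epsilon(1+|t|)$. This settles the case $L_0>\epsilon^{-s}$, so we assume $L_0\le\epsilon^{-s}$.

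Let $\zeta$ be a smooth function of $L/L_0$, supported in $[1/2,2]$ and equal to $1$ on $[3/4,5/4]$. The operator $J_D\Op((1-\zeta)\sin p_1)$ is $O(\epsilon)$ and acts only on configurations with $|L-L_0|\ge L_0/8$. By Eq.~\eqref{eq:I0}, its action on $\psi_t$ has norm $O(\epsilon^2)$.

To the remaining part, $F_0=-2J_D\zeta\sin p_1$, we apply the iteration with $\lambda=\epsilon L_0$. This is allowed because $1/L_0\in\mathcal F$. The symbol $F_0$ contains only $q=\pm1$. Lemma~2 and the bracket with $h_0+v$ preserve each harmonic, while the bracket with $h'$ carries a factor $\epsilon$. By induction, all harmonics of $F_n$ with $q\neq\pm1$ lie in $\epsilon\lambda\mathcal F$, and hence $\bar F_n\in\epsilon^2\mathcal B$. Also $\lambda\epsilon^N\le\epsilon^2$. Equation~\eqref{eq:master} now shows that $I'=X_1-X_1(0)+\Op(G)$ satisfies $\|[\hat h,I']\psi_t\|\le C\epsilon^2$, with $\Op(G)=O(\epsilon L_0)$. Equation~\eqref{eq:X} follows from Eq.~\eqref{eq:elementary}.

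\paragraph{Probabilities.-} We apply Chebyshev's inequality to Eqs.~\eqref{eq:I0} and \eqref{eq:X}, and use $X_2=X_1+L$. The part of $\psi_t$ that violates Eq.~\eqref{eq:glue} or \eqref{eq:drift} has norm at most $C/A$. Both dimers are intact in $\psi_t$ by construction. By Eq.~\eqref{eq:reduce}, the probability of any violation in the true state is at most $(\sqrt\delta/4+C\epsilon+C/A)^2$. This is below $\delta$ if we first choose $A$, and then $V$, large enough. The first part of the theorem is proved.

\section{Spreading before the first collision}

Let now $a_0,b_0\ge L_0/3$, $V\le L_0\le V^s$ and $t=L_0/50$. Setting $W=0$ in $\hat h$ gives a translation-invariant operator $\hat h_f$, with dispersion
\[
e(\mathbf p)=-2\cos k+2J_D(2+\cos p_1+\cos p_2)+O(\epsilon^2).
\]
The error term is a trigonometric polynomial of bounded degree.

Conjugating $\hat h$ or $\hat h_f$ with $e^{\pm x}$ or $e^{\pm X_i}$ produces an anti-Hermitian part of norm at most $2\sinh1+C\epsilon<3$. Under either evolution of $\psi_0$, the amplitude for some coordinate to have moved by more than $L_0/12$ at a time $|t'|\le t$ is thus at most $6e^{3t-L_0/12}\le6e^{-L_0/50}$. On all other configurations $a,b\ge L_0/6$, and there $\hat h-\hat h_f=O(V/L_0^3)$. Duhamel's formula and Eq.~\eqref{eq:compare} give
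\begin{equation}
\|e^{-iHt}\psi_0-e^{-2iVt}e^{-i\hat h_ft}\psi_0\|\le C\epsilon .
\label{eq:free}
\end{equation}

Taking the initial configuration as origin, the freely evolved state is $e^{-ite(\mathbf p)}$ in momentum space, and $L-L_0=i\partial$ with $\partial=\partial_{p_2}-\partial_{p_1}$. We have $\partial e=2J_D(\sin p_1-\sin p_2)+O(\epsilon^2)$. Denoting by a bar the average over $\mathbf p$,
\begin{align*}
\langle(L-L_0)^2\rangle&=t^2\,\overline{(\partial e)^2}=4J_D^2t^2\,[1+O(\epsilon)],\\
\langle(L-L_0)^4\rangle&=t^4\,\overline{(\partial e)^4}+t^2\,\overline{(\partial^2e)^2}\le C_0\,(J_Dt)^4 .
\end{align*}
For large $V$ the constant $C_0$ is universal, because $J_Dt\ge1/50$. The Paley-Zygmund inequality states that a nonnegative random variable $\xi$ exceeds $\langle\xi\rangle/2$ with probability at least $\langle\xi\rangle^2/4\langle\xi^2\rangle$. For $\xi=(L-L_0)^2$ it shows that $|L-L_0|\ge J_Dt\ge\epsilon L_0/50$ with a probability bounded below by a universal constant. Equation~\eqref{eq:free} transfers this bound to the true dynamics, which proves Eq.~\eqref{eq:lower}.

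\end{document}
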